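\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cP{{\mathcal P}}
\def\cT{{\mathcal T}}
\def\frg{{\mathfrak g}}
\def\fru{{\mathfrak u}}
\def\Se{{\mathfrak{Sets}}}
\def\lbt{{\tilde\Lambda}}
\def\zmax{\Z_{\rm max}}
\def\Hom{{\rm Hom}}
\def\Pt{{\rm Pt}}
\def\Br{{\rm Br}}
\newcommand{\cf}{{\it cf.}~}

\begin{document}

\title{The epicyclic topos over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the points of the epicyclic topos with values in any Grothendieck topos, and with any infinite totally ordered idempotent semifield $F$ in place of $\zmax$. They are the twisted forms of the projective spaces of tame archimedean semimodules. Such a form comes from a semimodule exactly when a Brauer class in $H^2$ vanishes. Tameness is automatic over every base if and only if $F\cong\zmax$. The Brauer class vanishes over every base if and only if $F$ is isomorphic to a perfect subsemifield of $\R_{\rm max}$. For the epicyclic topos itself, we determine the classes which occur over paracompact spaces and over classifying toposes of groups.
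\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Grothendieck topos is known through its points with values in all toposes, just as a scheme is known through its points with values in all rings. We study from this angle the epicyclic topos, whose objects are the covariant functors from the epicyclic category $\lbt$ to $\Se$ and whose abelian sheaves carry cyclic homology and the $\lambda$-operations. Connes and Consani identified $\lbt$ with a category of finite projective spaces over the semifield $\zmax$ \cite{CCproj}. They then proved that the set-valued points of the topos are the archimedean semimodules over algebraic extensions of $\zmax$, with projective classes of semilinear maps as morphisms \cite[Theorem 3.1]{CCsites}.

We extend their theorem in two directions at once. The topos $\Se$ is replaced by any Grothendieck topos $\cE$, and $\zmax$ by $F=A_{\rm max}$, where $A$ is any non-zero totally ordered abelian group. Let $\lbt_F$ be the category of archimedean $F$-semimodules with finite projective space, with projective classes of Frobenius-semilinear maps. Let $\cT_F$ be the topos of covariant functors $\lbt_F\to\Se$. The semifields which appear at its points are $K=(A\otimes H)_{\rm max}$, for $H$ an ordered group of rank one. We call a sheaf of archimedean $K$-semimodules \emph{tame} if one section can locally be compared with all the $F$-multiples of another at the same time. Precise definitions are in \S\ref{sectgen}. The classification reads as follows (\cf Theorem \ref{main}).

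\begin{theorem}
The category of tame archimedean semimodules in $\cE$ embeds fully faithfully in the category of geometric morphisms $\cE\to\cT_F$, and every such morphism $p$ lies locally in the image. The morphism $p$ determines a sheaf of semifields $K$ and a class $\beta(p)\in H^2(\cE,K^\times)$. It comes from a semimodule if and only if $\beta(p)=0$.
\end{theorem}

The points of $\cT_F$ are thus analogues in characteristic one of Severi--Brauer schemes \cite{Gr}, and we call $\beta(p)$ the \emph{Brauer class}. Over $\Se$ every archimedean semimodule is tame and $\beta=0$. This case extends the theorem of Connes and Consani to every $F$. Over a general base, we determine when each of the two corrections is needed (\cf Theorems \ref{main} and \ref{brauer}, Corollary \ref{corcw}).

\begin{theorem}
$(i)$~Tameness is automatic over every topos if and only if $F\cong\zmax$.

$(ii)$~All Brauer classes vanish over every topos if and only if $A$ is isomorphic to an ordered $\Q$-subspace of $\R$.

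$(iii)$~Let $F=\zmax$. Over a paracompact Hausdorff space $B$, every class in $H^2(B,K^\times)$ is the Brauer class of a point, for every $K$. Over a CW complex, all points come from semimodules if and only if the dimension is at most one.
\end{theorem}

The closest earlier result on points with values in a topos is due to Caramello and Wentzlaff \cite{CW}. Following Moerdijk's description of the cyclic topos by abstract circles \cite{Mocyc}, they gave a geometric theory of oriented groupoids which is classified by the epicyclic topos. For $F=\zmax$, our intermediate step (Propositions \ref{propflat} and \ref{propunit}) is their theorem with different axioms. What we add is the passage to arbitrary $F$, the description by semimodules together with its obstruction, and the computation of that obstruction. The proof of the classification does not use the main theorems of \cite{CCsites} or \cite{CW}.

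In Section \ref{sectgroupoids} we carry the oriented groupoids of \cite{CCsites} over to a topos, where they present gerbes. Section \ref{sectpoints} contains the proof of the classification. Its main difficulty is that the order on an object of $\lbt_F$ may require infinitely many inequalities. These are handled by an induction on the number of points of the projective space.

Section \ref{sectbrauer} determines which classes occur. When $A$ is a non-cyclic subgroup of $\R$, they are the rationally trivial classes, over every topos. For $\zmax$ the answer depends on the base. Over a paracompact space we orient a gerbe by taking medians of measures built from partitions of unity. The special case of the constant sheaf $\zmax$ on a CW complex can also be deduced from \cite{Mobook} and the equivalence $B\Lambda\simeq BU(1)$ of \cite{Co}; see \cite{Mn} for a simplicial counterpart. Over a group acting on $\zmax$ we meet Ghys's description of the Euler classes of circle actions \cite{Gh}, and we use his cocycle argument. When $A$ is cyclic or does not embed in $\R$, we have no closed formula valid over all toposes, only the criterion of Lemma \ref{lemcone}.

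\section{Archimedean semimodules and oriented groupoids in a topos}\label{sectgroupoids}

\subsection{Generalities on archimedean semimodules}\label{sectgen}

Fix a totally ordered abelian group $A\neq0$ and a Grothendieck topos $\cE$, and put $F=A_{\rm max}$. Sets are viewed as constant sheaves. We write $X(U)=\Hom_\cE(U,X)$. A statement about sections over $U$ holds \emph{locally} if it holds on each member of some epimorphic family $\{V\to U\}$. We always discard the initial objects from such a cover. Axioms are read in the internal language, so that disjunctions and existence statements are only required to hold locally.

A \emph{rank one group} in $\cE$ is an abelian group $H$ with an inhabited subobject $H_{>0}$, stable under addition, such that
$$
H=H_{>0}\sqcup\{0\}\sqcup(-H_{>0})
$$
and such that any two sections $u,v$ of $H_{>0}$ locally satisfy $mu=nv$ for some positive integers $m,n$. Morphisms are the homomorphisms which preserve $H_{>0}$; they are injective. Locally $H$ embeds in $\Q$. By B\'ezout's identity, finitely many sections of $H$ are locally integer multiples of a single $u\in H_{>0}$.

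We put $M=A\otimes H$ and write $au$ for $a\otimes u$. Finitely many sections of $M$ are locally of the form $a_iu$ with a common $u>0$. We order $M$ by giving $au$ the sign of $a$. For every $u>0$, each section of $M$ is locally bounded above by some $au$. The semifield attached to $H$ is $K=M_{\rm max}$, so that $K^\times=M$. A morphism $\sigma:H\to H'$ induces a morphism $M\to M'$, also denoted by $\sigma$.

\begin{defn}\label{defarch}
An archimedean set over $H$ is an inhabited, totally ordered object $X$ with an action of $M$ by order automorphisms, such that
$$
x\leq x+m\iff m\geq0,\qquad\qquad \forall x,y\ \ \exists m:\ y\leq x+m .
$$
It is tame if, for all $x,y\in X(U)$ and $u\in H_{>0}(U)$, there is a cover $\{V\to U\}$, independent of $a$, such that $x+au$ and $y$ are comparable in $X(V)$ for every $V$ and every $a\in A$.
\end{defn}

The action of $M$ is free. Adjoining a least element to $X$ gives a semimodule over $K$ with $\max$ as addition. These are the archimedean semimodules, and we work with $X$ throughout.

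Let $\cP_F(\cE)$ be the category of pairs $(H,X)$ with $X$ tame. A morphism $(H,X)\to(H',X')$ consists of $\sigma:H\to H'$ and a global section of the quotient sheaf $\underline{\Hom}_\sigma(X,X')/M'$. Here $\underline{\Hom}_\sigma$ is the sheaf of non-decreasing maps $f$ with $f(x+m)=f(x)+\sigma(m)$. In other words, a morphism is given by locally defined semilinear maps which locally agree up to scalars.

Let $\lbt_F$ be the full subcategory of $\cP_F(\Se)$ on the pairs $(\Z,Y)$ with $Y/A$ finite; we do not distinguish it from a small skeleton. A morphism $Y\to Y'$ is the class modulo $A$ of a non-decreasing map with $f(y+a)=f(y)+ka$. The integer $k>0$ is its \emph{module}. We denote by $\cT_F$ the topos of covariant functors $\lbt_F\to\Se$.

For $F=\zmax$, the category $\lbt_F$ is $\lbt$ by \cite[Proposition 2.8]{CCproj}, and $\cP_F(\Se)$ is the category $\cP$ of \cite{CCsites}.

\subsection{The oriented groupoid of a semimodule}

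Let $M$ be any abelian group in $\cE$. An \emph{$M$-groupoid} is a groupoid $G$ with an inhabited object of units $G^{(0)}$, together with an action $\gamma\mapsto\gamma+m$ which makes the range and source map $G\to G^{(0)}\times G^{(0)}$ an $M$-torsor and satisfies
$$
(\gamma+m)\gamma'=\gamma(\gamma'+m)=\gamma\gamma'+m .
$$
Given a homomorphism $\tau:M\to M'$, a \emph{$\tau$-functor} is a functor with $\phi(\gamma+m)=\phi(\gamma)+\tau(m)$.

\begin{defn}
Let $M=A\otimes H$. A cone in an $M$-groupoid $G$ is a subcategory $C$ such that
\begin{enumerate}
\item[(C1)] $C\cup C^{-1}=G$;
\item[(C2)] for every unit $1_x$ one has $1_x+m\in C\iff m\geq0$;
\item[(C3)] for every $\gamma$ there exists $m$ with $\gamma+m\in C$.
\end{enumerate}
It is tame if, for all $\gamma\in G(U)$ and $u\in H_{>0}(U)$, there is a cover $\{V\to U\}$ with $\gamma+au\in C(V)\cup C^{-1}(V)$ for every $V$ and every $a\in A$. It is an orientation if $C\cap C^{-1}=G^{(0)}$.
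\end{defn}

Let $\frg_F(\cE)$ be the category of triples $(H,G,G_+)$ where $G_+$ is a tame orientation. A morphism is a pair $(\sigma,\phi)$, where $\phi$ is a $\sigma$-functor with $\phi(G_+)\subset G'_+$.

As in \cite[\S2.1]{CCsites}, a pair $(H,X)$ defines a groupoid $G(X)=(X\times X)/M$. Its object of units is the projective space $X/M$, and
$$
[x,y][y,z]=[x,z],\qquad [x,y]+m=[x+m,y],\qquad G_+=\{[x,y]\mid x\geq y\}.
$$
The axioms of Definition \ref{defarch} say that $G_+$ is an orientation. It is tame exactly when $X$ is.

\begin{lem}\label{lemff}
The functor $\cP_F(\cE)\to\frg_F(\cE)$, $X\mapsto G(X)$, is fully faithful.
\end{lem}

\begin{proof}
We localize the argument of \cite[\S2.3]{CCsites}. A semilinear map $f$ acts by $G(f)[x,y]=[f(x),f(y)]$. Morphisms form sheaves on both sides, so we may work locally and choose $x_0\in X$.

Let $(\sigma,\phi):G(X)\to G(X')$ be a morphism. Choose locally $x_0'\in X'$ above the image by $\phi$ of the class of $x_0$. There is a unique map $f$ with $\phi[x,x_0]=[f(x),x_0']$, and it satisfies $f(x+m)=f(x)+\sigma(m)$. From $[x,y]=[x,x_0][y,x_0]^{-1}$ we get $\phi[x,y]=[f(x),f(y)]$. Hence $f$ is non-decreasing and $\phi=G(f)$.

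If $G(f)=G(g)$, then locally $g(x_0)=f(x_0)+m$ for some $m\in M'$. The equality $[g(x),g(x_0)]=[f(x),f(x_0)]$ then gives $g=f+m$.
\end{proof}

\subsection{The Brauer class}\label{sectgerbe}

We use the following facts on gerbes with abelian band \cite[Chapter IV]{Gi}. The gerbes banded by $M$ are classified up to equivalence by $H^2(\cE,M)$. The class is zero if and only if the gerbe has a global object. A morphism of gerbes inducing $\tau:M\to M'$ exists if and only if $\tau_*$ sends the first class to the second.

The stack associated to an $M$-groupoid $G$ is a gerbe banded by $M$. We denote its class by $\beta(G)\in H^2(\cE,M)$. A $\tau$-functor $G\to G'$ therefore gives
\begin{equation}\label{funct}
\tau_*\beta(G)=\beta(G').
\end{equation}
Conversely, objects $\xi_i$ of a gerbe, defined over the members $U_i$ of a cover of the terminal object, \emph{span} an $M$-groupoid of the same class. Its object of units is $\coprod U_i$ and its arrows are the local isomorphisms between the $\xi_i$.

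\begin{prop}\label{propimage}
An object $G$ of $\frg_F(\cE)$ is isomorphic to some $G(X)$ if and only if $\beta(G)=0$. This always holds locally.
\end{prop}

\begin{proof}
The pair groupoid $X\times X$ has trivial band and maps to $G(X)$, so $\beta(G(X))=0$ by \eqref{funct}. Conversely, let $\xi$ be a global object of the gerbe of $G$. Let $X$ be the sheaf of pairs formed by an object of $G$ and an isomorphism from $\xi$ to that object. It is an $M$-torsor over $G^{(0)}$, and $[x,y]\mapsto xy^{-1}$ identifies $(X\times X)/M$ with $G$. Put $x\geq y$ when $xy^{-1}\in G_+$. The axioms of a tame orientation make $X$ a tame archimedean set. The last assertion holds because $G^{(0)}$ has sections locally.
\end{proof}

\section{Points of $\cT_F$ and twisted projective geometry}\label{sectpoints}

Let $\Pt_F(\cE)$ be the category of geometric morphisms $\cE\to\cT_F$, with natural transformations of inverse images as morphisms.

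\begin{thm}\label{main}
$(i)$~For every $F$ and $\cE$ there is an equivalence $\Pt_F(\cE)\simeq\frg_F(\cE)$, compatible with localization. The induced functor $\cP_F(\cE)\to\Pt_F(\cE)$ is fully faithful, and $U\mapsto\Pt_F(\cE/U)$ is the stack associated to $U\mapsto\cP_F(\cE/U)$.

$(ii)$~A point $p$, corresponding to $(H,G,G_+)$, comes from $\cP_F(\cE)$ if and only if the class $\beta(p):=\beta(G)\in H^2(\cE,K^\times)$ vanishes.

$(iii)$~In $\Se$ all archimedean sets are tame, and $\Pt_F(\Se)\simeq\cP_F(\Se)$. All archimedean sets in all toposes are tame if and only if $F\cong\zmax$.
\end{thm}

We shall construct functors in both directions between $\Pt_F(\cE)$ and $\frg_F(\cE)$. The first one, in \S\ref{secttaut}, pulls back a tautological groupoid. The second one, in \S\ref{sectflat}, records the maps from the objects of $\lbt_F$. The two composites are computed in \S\S\ref{sectflat}--\ref{sectunit}.

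By Diaconescu's theorem \cite[VII.7--9]{MM}, $\Pt_F(\cE)$ is equivalent to the category of flat functors $\Phi:\lbt_F^{\rm op}\to\cE$. Write $\psi\alpha$ for $\Phi(\alpha)(\psi)$. Flatness amounts to three conditions.
\begin{enumerate}
\item[(F1)] Locally, some $\Phi(Y)$ has a section.
\item[(F2)] Any two sections of $\Phi(Y_1)$ and $\Phi(Y_2)$ are locally of the form $\psi\alpha_1$ and $\psi\alpha_2$, with the same $\psi$.
\item[(F3)] If $\psi\alpha=\psi\alpha'$, then locally $\psi=\psi'\pi$ with $\pi\alpha=\pi\alpha'$.
\end{enumerate}
The inverse image of $S\in\cT_F$ is the tensor product $\Phi\otimes S$. Its sections are locally of the form $\psi\otimes s$ with $\psi\in\Phi(Y)$ and $s\in S(Y)$, and one has $\psi\alpha\otimes s=\psi\otimes\alpha s$. By (F2), finitely many sections can locally be written with the same $\psi$. Left exactness, applied to the equalizer of $s$ and $s'$ on the representable functor, gives
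\begin{equation}\label{equal}
\psi\otimes s=\psi\otimes s'\iff \text{locally }\psi=\psi'\alpha\text{ with }\alpha s=\alpha s'.
\end{equation}
We say that we \emph{refine} $\psi$ when we pass to such a cover and replace $\psi$ by $\psi'$ and each $s$ by $\alpha s$.

\subsection{The oriented groupoid of a flat functor}\label{secttaut}

The functor $Y\mapsto(\Z,G(Y))$ defines a rank one group and an oriented groupoid $\fru$ in $\cT_F$. All the axioms other than tameness are expressed by finite limits and colimits. They hold for $\fru$ because they hold at each $Y$, and they pass to $\Phi\otimes\fru$.

To check tameness, write locally $\gamma=\psi\otimes t$ and $u=\psi\otimes k$, with $t\in G(Y)$ and $k>0$. Then $\gamma+au=\psi\otimes(t+ka)$ for every $a\in A$, and either $t+ka$ or its inverse is positive in $G(Y)$. Thus $\Phi\otimes\fru$ is an object of $\frg_F(\cE)$.

\subsection{The flat functor of an oriented groupoid}\label{sectflat}

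For $G\in\frg_F(\cE)$ and $Y\in\lbt_F$, let $N_G(Y)$ be the sheaf of morphisms from the constant object $(\Z,G(Y))$ to $G$. The role of tameness is to provide enough sections of these sheaves.

\begin{lem}\label{lemchain}
Let $X$ be tame, let $x_0,\dots,x_n\in X(U)$ and let $u\in H_{>0}(U)$. For each member $V$ of a suitable cover of $U$, the set
$$
Z=\{x_i+au\mid 0\leq i\leq n,\ a\in A\}\subset X(V),
$$
with the induced order and with $A$ acting through $u$, is an object of $\lbt_F$.
\end{lem}

\begin{proof}
Tameness, applied to the finitely many pairs $(x_i,x_j)$, gives a cover on which $Z$ is totally ordered. On a finer cover there is $a\in A$ with $x_i\leq x_j+au$ for all $i,j$, which gives the archimedean property. Since $V$ is not initial, $z\leq z+au$ holds exactly when $a\geq0$. There are at most $n+1$ orbits.
\end{proof}

We call such a $Z$ a \emph{$u$-chain}. Its inclusion defines a section $\iota$ of $N_{G(X)}(Z)$ over $V$.

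By Lemma \ref{lemff}, any section $\theta$ of $N_{G(X)}(Y)$ is locally given by a pair $(v,f)$. Here $v\in H_{>0}(V)$, and $f:Y\to X(V)$ is non-decreasing with $f(y+a)=f(y)+av$. Suppose that $v=ku$. Take a $u$-chain $Z$ containing the images of a set of representatives of $Y/A$. Then $f$ takes its values in $Z$, and we obtain locally a factorization
\begin{equation}\label{factor}
\theta=\iota\pi,\qquad \pi:Y\to Z\ \text{ of module }k,\qquad \pi(y)=f(y).
\end{equation}

\begin{prop}\label{propflat}
The functor $N_G$ is flat, and the evaluation $\varepsilon:N_G\otimes\fru\to G$, $\theta\otimes s\mapsto\theta(s)$, is an isomorphism.
\end{prop}

\begin{proof}
Both assertions are local, so we may assume $G=G(X)$ by Proposition \ref{propimage}.

Condition (F1) follows from Lemma \ref{lemchain}, because $X$ and $H_{>0}$ are inhabited. For (F2), let $(v_1,f_1)$ and $(v_2,f_2)$ be given. Choose locally a common divisor $u$ of $v_1$ and $v_2$, and use in \eqref{factor} one $u$-chain for both maps. For (F3), let $\theta=(v,f)$ and $\theta\alpha=\theta\alpha'$. Then $\alpha$ and $\alpha'$ have the same module. After choosing maps which represent them, we have locally $f\alpha=f\alpha'+au$, where we may take $u$ to divide $v$. The map $\pi$ of \eqref{factor} satisfies $\pi\alpha=\pi\alpha'+a$, so these two morphisms agree in $\lbt_F$.

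Any $u>0$ is locally the image of $1\in\Z$ under a $u$-chain. Any arrow $[x,y]$ comes locally from a chain containing $x$ and $y$, and it is positive there if $x\geq y$. Thus $\varepsilon$ is onto $H$, $G$ and $G_+$.

Since $kv=k'v$ forces $k=k'$, the map $\varepsilon$ is injective on the rank one groups. Suppose finally that $\theta[y_1,y_2]=\theta[y_1',y_2']$. Locally $f(y_i')=f(y_i)+au$ for $i=1,2$, with $u$ dividing $v$. The map $\pi$ of \eqref{factor} then identifies the two arrows, and so $\theta\otimes[y_1,y_2]=\theta\otimes[y_1',y_2']$.
\end{proof}

\subsection{Reconstruction of a flat functor from its groupoid}\label{sectunit}

\begin{prop}\label{propunit}
Let $\Phi$ be flat and $G=\Phi\otimes\fru$. The map $\eta:\Phi\to N_G$ given by $\eta(\psi)(s)=\psi\otimes s$ is an isomorphism.
\end{prop}

\begin{proof}
Fix $Y$ and representatives $y_0,\dots,y_n$ of $Y/A$. A morphism with source $(\Z,G(Y))$ is determined by its values on $1\in\Z$ and on the arrows $[y_i,y_0]$.

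Two sections of $\Phi(Y)$ are locally of the form $\psi\alpha$ and $\psi\alpha'$. If they have the same image under $\eta$, we use \eqref{equal} to refine $\psi$ until $\alpha$ and $\alpha'$ agree on these finitely many elements. Then $\alpha=\alpha'$. Hence $\eta$ is injective.

Let now $(\sigma,\phi)$ be a section of $N_G(Y)$. Write locally
$$
\sigma(1)=\psi\otimes k,\qquad \phi[y_i,y_0]=\psi\otimes t_i,
$$
with $\psi\in\Phi(Y')$, $k>0$ and $t_i\in G(Y')$. The arrows $\phi[y_i,y_0]$ have a common source. After refining $\psi$ the same is true of the $t_i$, say $t_i=[z_i,z]$. Define $g:Y\to Y'$ by $g(y_i+a)=z_i+ka$. Since $\phi$ is a $\sigma$-functor,
\begin{equation}\label{lift}
\phi[y',y]=\psi\otimes[g(y'),g(y)]\qquad\text{for all }y,y'\in Y.
\end{equation}
It remains to make $g$ non-decreasing by further refinements. These preserve \eqref{lift}.

Suppose that $y\leq y'$ and $g(y)>g(y')$. The left side of \eqref{lift} lies in $G_+$ and the right side in $G_+^{-1}$, so both equal the unit $\psi\otimes[g(y),g(y)]$. By \eqref{equal}, locally $\psi=\psi'\alpha$ with $\alpha g(y)=\alpha g(y')$. The map $\alpha$ sends $A$-orbits into $A$-orbits and is injective on each of them. Therefore $g(y)$ and $g(y')$ lie in different orbits, and the image of $\alpha g$ meets strictly fewer orbits than that of $g$.

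After at most $n$ such refinements, $g$ is non-decreasing on each member of the resulting cover. It is then a morphism of $\lbt_F$, and $(\sigma,\phi)=\eta(\psi g)$.
\end{proof}

\subsection{Tame and non-tame semimodules}

\begin{prop}\label{proptame}
If $A\cong\Z$, every cone in every topos is tame. Otherwise there is a topological space carrying an archimedean set over $H=\Z$ which is not tame.
\end{prop}

\begin{proof}
Let $A=\Z$. By (C3) applied to $\gamma$ and $\gamma^{-1}$, there is locally $n>0$ with $\gamma+nu\in C$ and $\gamma-nu\in C^{-1}$. This settles all $a$ with $|a|\geq n$. The finitely many other values are settled on a finer cover by (C1).

Suppose that $A$ is not cyclic. Then $A$ has a non-empty, proper, downward closed subset $D$ without a largest element. Indeed, if $A$ has no least positive element, take $D=\{a\mid a<0\}$. If it has a least positive element $e$, take the elements bounded above by some integer multiple of $e$; this subset is proper because $A\neq\Z e$.

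Topologize $D\cup\{\infty\}$ so that the points of $D$ are isolated and the sets $\{d\in D\mid d\geq d_0\}\cup\{\infty\}$ form a basis of neighborhoods of $\infty$. We define a sheaf $X$ covered by global sections $a$ and $y+b$, for $a,b\in A$. Its stalk at $d$ is $A$, with $y=d$. Its stalk at $\infty$ is $A\sqcup(y+A)$, where each part has its usual order and
$$
a<y+b\ \text{ if }a-b\in D,\qquad a>y+b\ \text{ otherwise.}
$$
Each weak inequality which holds at $\infty$ holds near $\infty$. Hence $X$ is an archimedean set over $\Z$. Every neighborhood of $\infty$ contains elements $d<a<d'$ of $D$. The sections $a$ and $y$ are not comparable on that neighborhood, so $X$ is not tame.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The isomorphisms $\varepsilon$ and $\eta$ are natural. By Propositions \ref{propflat} and \ref{propunit}, the functors $\Phi\mapsto\Phi\otimes\fru$ and $G\mapsto N_G$ are therefore inverse equivalences. Both commute with restriction to $\cE/U$. The categories $\frg_F(\cE/U)$ form a stack, since sheaves glue and all the axioms are local. Lemma \ref{lemff} and Proposition \ref{propimage} now give $(i)$ and $(ii)$. In $\Se$ every object is covered by singletons, so tameness is automatic and $H^2$ vanishes. The rest of $(iii)$ is Proposition \ref{proptame}.\qed

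\section{The Brauer classes of the points}\label{sectbrauer}

Let $H$ be a rank one group in $\cE$. We denote by $\Br(\cE,H)\subset H^2(\cE,M)$ the set of classes of the objects $(H,G,G_+)$ of $\frg_F(\cE)$. We compare it with the group of rationally trivial classes
$$
\Br_0(\cE,H)=\ker\big(H^2(\cE,M)\to H^2(\cE,M\otimes\Q)\big).
$$

\begin{thm}\label{brauer}
$(i)$~One always has $\Br_0(\cE,H)\subset\Br(\cE,H)$. Equality holds for all $\cE$ and $H$ if and only if $A$ is isomorphic to a non-cyclic ordered subgroup of $\R$.

$(ii)$~The functor $\cP_F(\cE)\to\Pt_F(\cE)$ is an equivalence for all $\cE$ if and only if $A$ is isomorphic to an ordered $\Q$-subspace of $\R$.

$(iii)$~Let $F=\zmax$ and let $B$ be a paracompact Hausdorff space. Then $\Br(B,H)=H^2(B,H)$ for every sheaf $H$ of rank one groups.

$(iv)$~Let $F=\zmax$ and let $\cE$ be the topos of $\Gamma$-sets, for a group $\Gamma$. If $H$ is not cyclic, then $\Br(\cE,H)=\Br_0(\cE,H)$. The set $\Br(\cE,\Z)\subset H^2(\Gamma,\Z)$ consists of the classes of normalized cocycles with values in $\{0,1\}$.
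\end{thm}

In \S\ref{sectcones} we reduce the realization of a class to the construction of a cone. In \S\ref{sectlength} we obtain an obstruction from a length function, and in \S\ref{sectmedian} we construct cones over paracompact spaces.

\subsection{Cones and restriction of scalars}\label{sectcones}

\begin{lem}\label{lemcone}
A class lies in $\Br(\cE,H)$ if and only if it is the class of an $M$-groupoid which carries a tame cone.
\end{lem}

\begin{proof}
Let $C$ be a tame cone in $G$. By (C2), the subgroupoid $C\cap C^{-1}$ contains the units and no other loops. It is therefore an equivalence relation on $G^{(0)}$. It acts on $G$ by composition on both sides and preserves $C$. The $M$-torsor $G\to G^{(0)}\times G^{(0)}$ and its composition law descend to the quotient $\bar G$ by these two actions. The image of $C$ is a tame orientation of $\bar G$, and $\beta(\bar G)=\beta(G)$ by \eqref{funct}. The converse is clear.
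\end{proof}

\begin{lem}\label{lemrestr}
Let $\sigma:H\to H'$ be a morphism and $\alpha\in H^2(\cE,M)$. If $\sigma_*\alpha\in\Br(\cE,H')$, then $\alpha\in\Br(\cE,H)$. In particular $\Br_0(\cE,H)\subset\Br(\cE,H)$.
\end{lem}

\begin{proof}
Let $(H',G',G_+')$ have class $\sigma_*\alpha$. A gerbe of class $\alpha$ has a morphism to the gerbe of $G'$ which induces $\sigma$. Over a cover, choose objects of the first gerbe, together with isomorphisms between their images and objects of $G'$. They span an $M$-groupoid $G$ of class $\alpha$ with a $\sigma$-functor $\phi:G\to G'$.

The subcategory $\phi^{-1}(G'_+)$ is a tame cone. Conditions (C1), (C2) and tameness are inherited from $G'_+$. Condition (C3) holds because each section of $M'$ is locally bounded above by some $a\sigma(u)$. Lemma \ref{lemcone} gives the first assertion.

For the second, take $H'=H\otimes\Q$. The zero class is realized by the archimedean set $M'$. This set is tame, since locally $x-y=bv$ and $u=kv$ for some $b\in A$ and $v>0$, and then $x+au-y$ has the sign of $b+ka$.
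\end{proof}

\subsection{The length of an arrow}\label{sectlength}

Assume in this subsection that $A\subset\R$, and fix a $\Q$-linear retraction $r:\R\to A\otimes\Q$.

\begin{lem}\label{lemlength}
Let $(H,G,G_+)\in\frg_F(\Se)$, and assume that $M$ is not cyclic. There is a map $\lambda:G\to M\otimes\Q$, natural with respect to morphisms of such objects, with
$$
\lambda(\gamma\gamma')=\lambda(\gamma)+\lambda(\gamma'),\qquad \lambda(\gamma+m)=\lambda(\gamma)+m .
$$
\end{lem}

\begin{proof}
The group $M$ is dense in the ordered real line $\R\otimes H$. Put
$$
\ell(\gamma)=\sup\{m\in M\mid\gamma-m\in G_+\}\in\R\otimes H .
$$
The set is non-empty by (C3). It is bounded above by any $m'$ with $\gamma^{-1}+m'\in G_+$, by (C2). One has $\ell(1_x)=0$, $\ell(\gamma+m)=\ell(\gamma)+m$ and $\ell(\gamma\gamma')\geq\ell(\gamma)+\ell(\gamma')$.

If $m>\ell(\gamma)$, then $\gamma^{-1}+m\in G_+$ by (C1). By density $\ell(\gamma^{-1})\geq-\ell(\gamma)$, and superadditivity forces equality. Then $\ell(\gamma)\geq\ell(\gamma\gamma')-\ell(\gamma')$, so $\ell$ is additive.

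For a morphism $(\sigma,\phi)$ one has $\ell(\phi(\gamma))\geq\sigma(\ell(\gamma))$. Applying this to $\gamma^{-1}$ as well gives equality. Take $\lambda=(r\otimes1)\circ\ell$.
\end{proof}

\subsection{Medians over a paracompact space}\label{sectmedian}

Here $A=\Z$, so that $M=H$ and all cones are tame. Let $B$ be paracompact Hausdorff. We identify sheaves with \'etale spaces. A sheaf is \emph{locally countable} if each point has an open neighborhood $W$ over which the sheaf is covered by countably many sections, each defined on a cozero subset of $W$. Empty stalks are allowed.

\begin{lem}\label{lemmedian}
Let $X$ be a locally countable sheaf on $B$ with a total preorder. There are subsheaves $L$ and $R$ with $L\cup R=X$ and the following properties at each $b\in B$. The set $L_b$ is downward closed, $R_b$ is upward closed, $x\leq x'$ for all $x\in L_b$ and $x'\in R_b$, and both sets are non-empty if $X_b$ is.
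\end{lem}

\begin{proof}
Choose a locally finite partition of unity $(\rho_k)$ with supports in open sets $W_k$ as in the definition. Over $W_k$, the sheaf is covered by sections $x_{k,n}$, $n\geq1$, with domains $\{g_{k,n}>0\}$, where $g_{k,n}:W_k\to[0,1]$ is continuous. Let $\mu_b$ be the measure on $X_b$ which is the sum of the masses $2^{-n}\rho_k(b)g_{k,n}(b)$ placed at the germs $x_{k,n}(b)$. Every element of $X_b$ has positive mass. The total mass $t(b)$ is finite and continuous in $b$. For $x\in X_b$ put
$$
\mu^+(x)=\mu_b\{y\mid y\geq x\},\qquad \mu^-(x)=\mu_b\{y\mid y\leq x\}.
$$
The preorder is open in $X\times_BX$. Hence $\mu^\pm$ are sums of non-negative lower semicontinuous functions on $X$, and the sets
$$
L=\{\mu^+>t/2\},\qquad R=\{\mu^->t/2\}
$$
are open. They are respectively downward and upward closed.

The sum $\mu^+(x)+\mu^-(x)$ counts every element at least once and $x$ twice. It exceeds $t(b)$, so $L\cup R=X$. If $x\in L_b$ and $x'\in R_b$, the sets $\{y\geq x\}$ and $\{y\leq x'\}$ each carry more than half of the mass. They meet, and so $x\leq x'$. If $X_b\neq\emptyset$, take a finite subset carrying more than half of the mass. A least element of it lies in $L_b$ and a greatest one in $R_b$.
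\end{proof}

In the next statement $Q$ need not be inhabited; conditions (C1)--(C3) still make sense for the full subgroupoid on $Q$.

\begin{prop}\label{propext}
Let $G$ be an $H$-groupoid on $B$ with $G^{(0)}=Q\sqcup\coprod_{j\in J}U_j$, where the $U_j\subset B$ are open and $J$ is well ordered. Assume that for each $j$ the sheaf $X_j$ of arrows with source in $U_j$ and range in $Q\sqcup\coprod_{i<j}U_i$ is locally countable. Then every cone in the full subgroupoid on $Q$ extends to a cone in $G$.
\end{prop}

\begin{proof}
We adjoin the $U_j$ by transfinite induction, taking unions at limit stages. Let $C$ be the cone already defined on $Q\sqcup\coprod_{i<j}U_i$. The relation $\gamma\leq\gamma'\iff\gamma'\gamma^{-1}\in C$ is a total preorder on $X_j$, and $\gamma\leq\gamma+h$ holds exactly when $h\geq0$. Let $L,R\subset X_j$ be given by Lemma \ref{lemmedian}. We adjoin to $C$ the arrows of $R$, the inverses of the arrows of $L$, and the non-negative loops on $U_j$. The result $C'$ is open and satisfies (C1) and (C2).

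We check on stalks that $C'$ is stable under composition. Let $\delta\in C$, $\gamma\in L$ and $\gamma'\in R$. Whenever the products are defined, the following holds.
\begin{itemize}
\item One has $\delta\gamma'\geq\gamma'$, so $\delta\gamma'\in R$.
\item One has $\delta^{-1}\gamma\leq\gamma$, so $\gamma^{-1}\delta\in L^{-1}$.
\item One has $\gamma\leq\gamma'$, so $\gamma'\gamma^{-1}\in C$.
\item If $\gamma^{-1}\gamma'$ is defined, then $\gamma'=\gamma+h$ with $h\geq0$, so this loop is non-negative.
\end{itemize}
Composing an arrow between $U_j$ and an earlier object with a non-negative loop on $U_j$ has the same effect as composing it with that loop at its other end. This case is thus covered by the first two.

Finally, let $\gamma$ be a germ of $X_j$. The stalks of $L$ and $R$ at its base point are non-empty. By (C3) for $C$, there is $h$ with $\gamma+h\in R$ and $\gamma-h\in L$. This gives (C3) for $\gamma$ and for $\gamma^{-1}$.
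\end{proof}

\subsection{Proof of Theorem \ref{brauer}}

We begin with $(iii)$. By Lemma \ref{lemrestr} we may replace $H$ by $H\otimes\Q$, which is locally constant with stalk $\Q$. Let $\cG$ be a gerbe of the given class. Choose a locally finite open cover $(U_i')$ with objects $\xi_i\in\cG(U_i')$. Choose a cover by cozero sets $U_i$ with $\overline{U_i}\subset U_i'$, and well order the indices. Let $G$ be spanned by the $\xi_i|_{U_i}$.

Each point has a neighborhood $W$ which meets only finitely many $U_i$ and lies in $U_i'$ for each of these. Shrinking $W$, we may assume that $H$ is constant on $W$ and that the corresponding $\xi_i$ are isomorphic there. Over $W$ the sheaf $X_j$ is then a finite disjoint union of sheaves $H|_{W\cap U_i\cap U_j}$. So $X_j$ is locally countable. Proposition \ref{propext} with $Q=\emptyset$ gives a cone in $G$, and Lemma \ref{lemcone} proves $(iii)$.

\smallskip
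Next let $\cE$ be the topos of $\Gamma$-sets, with $F$ arbitrary. Every object is covered by copies of $\Gamma$, so tameness is automatic. An object of $\frg_F(\cE)$ is therefore a groupoid $G(X)$ in $\Se$ with an action of $\Gamma$. When $H=\Z$, Lemma \ref{lemff} shows that the lifts to $X$ of the elements of $\Gamma$ form a central extension $\tilde\Gamma$ of $\Gamma$ by $A$. Under the usual correspondence between gerbes on $\cE$ and group extensions, its class is $\beta(G(X))$. The sign convention does not affect $\Br$, because passing to the opposite groupoid changes the sign of $\beta$.

We prove $(iv)$. If $H$ is not cyclic, the map $\lambda$ of Lemma \ref{lemlength} is equivariant. It is a functor to the one-object groupoid $H\otimes\Q$, whose class is zero. Hence $\Br\subset\Br_0$ by \eqref{funct}, and Lemma \ref{lemrestr} gives equality.

For $H=\Z$ we follow \cite{Gh}. Given a point, fix $x_0\in X$ and lift each $g\in\Gamma$ to the element $\tilde g$ with $x_0\leq\tilde gx_0<x_0+1$. Then $x_0\leq\tilde g\tilde g'x_0<x_0+2$. The cocycle of this section is therefore normalized, with values in $\{0,1\}$. Conversely, let $c$ be such a cocycle and let $\tilde\Gamma=\Gamma\times\Z$ with the law
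$$
(g,m)(g',m')=(gg',\,m+m'+c(g,g')).
$$
The set $P=\{(g,m)\mid m\geq0\}$ is a submonoid because $c\geq0$. Since $(g,m)^{-1}=(g^{-1},-m-c(g,g^{-1}))$ and $c\leq1$, one has $P\cup P^{-1}=\tilde\Gamma$. The group $\Gamma$ acts on $(\tilde\Gamma\times\tilde\Gamma)/\Z$ by left translation, and this $\Z$-groupoid has class $[c]$. The subset $\{[x,y]\mid y^{-1}x\in P\}$ is an invariant cone, so Lemma \ref{lemcone} applies.

\smallskip
We prove $(i)$. The inclusion is Lemma \ref{lemrestr}. Let $A\subset\R$ be non-cyclic. Lemma \ref{lemlength} applies naturally to all the $G(Y)$, and so defines in $\cT_F$ a functor from $\fru$ to the one-object groupoid $M\otimes\Q$. Pulling it back along a point $p$ and using \eqref{funct}, we get $\beta(p)\in\Br_0$.

If $A\cong\Z$, equality fails over the $2$-sphere by $(iii)$. By H\"older's theorem, the only remaining case is that some $e>0$ generates a proper convex subgroup $A_0\subset A$. Write $\bar a$ for the class of $a$ in $A/A_0$. Order $X=A\times\Z$ by comparing lexicographically the triples $(\bar a,n,a)$, and let $A$ act on the first factor. This is an archimedean set because $A_0\neq A$. The maps
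$$
S(a,n)=(a,n+1),\qquad T(a,n)=(a+ne,n)
$$
are $A$-equivariant order automorphisms with $TS=ST+e$. They define an action of $\Z^2$ on $G(X)$. The associated central extension remains non-abelian when pushed out to $A\otimes\Q$. Its class therefore lies in $\Br$ but not in $\Br_0$.

\smallskip
We prove $(ii)$. By Theorem \ref{main}, the functor is always an equivalence if and only if $\Br$ is always zero. By $(i)$, this means that $A$ is a non-cyclic subgroup of $\R$ and that $\Br_0$ is always zero. If $A$ is divisible, then $M=M\otimes\Q$ and $\Br_0=0$. If $A\neq nA$ for some $n>0$, then for $\Gamma=\Z/n\Z$ and $H=\Z$ one has $\Br_0=H^2(\Z/n\Z,A)=A/nA\neq0$.\qed

\subsection{Families of points of the epicyclic topos}

From now on $F=\zmax$, so that $\cT_F$ is the epicyclic topos and tameness plays no role.

\begin{cor}\label{corcw}
Let $B$ be paracompact Hausdorff. All points over $B$ come from sheaves of archimedean semimodules if and only if $H^2(B,H)=0$ for every sheaf $H$ of rank one groups. For a CW complex, this holds if and only if $\dim B\leq1$.
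\end{cor}

\begin{proof}
The first assertion follows from Theorems \ref{main} and \ref{brauer}. On a CW complex of dimension at most one, $H^2$ vanishes for all abelian sheaves \cite[II.5.13]{Go}. Any other CW complex contains a closed $2$-disc $D$. Let $H\subset\Z$ be the subsheaf with stalk $2\Z$ on $\partial D$ and $\Z$ elsewhere. It is a rank one group, and there is an exact sequence
$$
H^1(B,\Z)\to H^1(\partial D,\Z/2\Z)\to H^2(B,H).
$$
The first map factors through $H^1(D,\Z)=0$, so $H^2(B,H)\neq0$.
\end{proof}

Over a metrizable space or a CW complex, the Brauer class is moreover a complete invariant of deformations with fixed semifield.

\begin{prop}
Let $B$ be paracompact Hausdorff and perfectly normal. Two points $G_0,G_1$ over $B$ with the same group $H$ have the same Brauer class if and only if they are the two ends of a point over $B\times[0,1]$ whose group is the pullback of $H$.
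\end{prop}

\begin{proof}
The condition is sufficient by the homotopy invariance of sheaf cohomology. Conversely, identify the gerbes of $G_0$ and $G_1$ with a single gerbe $\cG$. Choose $U_i\subset U_i'$ as in the proof of Theorem \ref{brauer}$(iii)$, with objects $\xi_i$ of $G_0$ and $\zeta_i$ of $G_1$ over $U_i'$. In the pullback of $\cG$, consider the groupoid spanned by three families:
\begin{itemize}
\item the tautological object over $G_0^{(0)}\times[0,\frac15)$, and the $\xi_i$ over $U_i\times[0,\frac25)$;
\item the tautological object over $G_1^{(0)}\times(\frac45,1]$, and the $\zeta_i$ over $U_i\times(\frac35,1]$;
\item a second copy of the $\xi_i$ over $U_i\times(\frac15,\frac45)$.
\end{itemize}
The first two families lie over disjoint open sets. They form a space $Q$ on which the orientations of $G_0$ and $G_1$ induce a cone. The third family does not meet the tautological objects. Hence each $X_j$ is locally a finite union of restrictions of the pullback of $H$ to cozero sets.

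The sheaf $H$ is locally countable, because it embeds locally in $\Q$ and every open subset of $B$ is a cozero set. So Proposition \ref{propext} extends the cone. The quotient constructed in Lemma \ref{lemcone} is a point over $B\times[0,1]$, and its ends are $G_0$ and $G_1$.
\end{proof}

\begin{rem}{\rm
The Brauer classes need not form a group. Let $\Gamma$ be the fundamental group of a closed oriented surface of genus $g\geq2$. By Theorem \ref{brauer}$(iv)$ and \cite[Theorem B]{Gh}, the Brauer classes in $H^2(\Gamma,\Z)\cong\Z$ are the Euler classes of the orientation-preserving actions of $\Gamma$ on the circle. By the theorem of Milnor and Wood \cite{Mi,Wo}, these are the integers of absolute value at most $2g-2$. Over the surface itself, all integers occur by Theorem \ref{brauer}$(iii)$.}
\end{rem}

\end{document}
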